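# Energy dependent transport moments for an arbitrary number of channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** For chaotic cavities with time reversal symmetry, the generating function of the energy dependent transport moments has been available only through its first few orders in the inverse channel number. We obtain it exactly, within random matrix theory, for any number of channels. The answer is a threefold integral with a kernel built from Legendre polynomials. As an application we find the density of states of a chaotic Andreev billiard for arbitrary channel number. It is analytic at all positive energies, so neither the hard gap nor the singular peaks of the perturbative expansion survive. Its high energy tail reproduces the three orders found by Berkolaiko and Kuipers and contains an oscillating term beyond all orders.

## 1. Introduction

A chaotic cavity with two leads, carrying $N_1$ and $N_2$ channels, is described by a unitary scattering matrix $S(E)$ of size $N=N_1+N_2$. If $r$ is the block describing reflection into the first lead, many of its properties are encoded in the correlation functions

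$$C(\epsilon,n)=\frac1N\left\langle \mathrm{Tr}\left[r^\dagger\!\left(E-\frac{\epsilon\hbar}{2\tau_{\rm d}}\right) r\!\left(E+\frac{\epsilon\hbar}{2\tau_{\rm d}}\right)\right]^n\right\rangle, \tag{1}$$

where $\tau_{\rm d}$ is the mean dwell time. We allow $N_2=0$, so that $r=S$, and collect the moments in

$$\Phi(s)=\sum_{n=1}^\infty \frac{s^n}{n}\,C(\epsilon,n). \tag{2}$$

At $\epsilon=0$ this generates the moments of the reflection eigenvalues, and by unitarity those of the transmission eigenvalues. For $N_2=0$, derivatives in $\epsilon$ give the moments of the Wigner delay times, imaginary $\epsilon$ describes absorption, and $s=-1$ gives the density of states of an Andreev billiard.

Berkolaiko and Kuipers [1] computed such generating functions semiclassically to three orders in $1/N$. They found that the gap in the Andreev density of states, known at leading order [2, 3], remains at the next two orders, but that the corrections diverge at its edge. They asked for a result at arbitrary channel number to decide the fate of the gap. Their method was later made algorithmic and matched to random matrix theory (RMT) at fixed energy [4], where exact moments are known, as they are for the delay times [5].

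With a finite energy difference less is known. The case $n=1$ is the integral of Verbaarschot, Weidenmüller and Zirnbauer [6]. Without time reversal symmetry, Savin and Sommers [7] found the exact density of reflection eigenvalues with absorption, and Novaes [8] gave series for (1) in $1/N$ and in $\epsilon$, leaving the symmetric case as a challenge.

With the symmetry, that density is known for one channel [9] and, from the saddle point of a supermatrix integral, for $N\to\infty$ [10]. Joint distributions are also available [11], but as matrix integrals or functions of matrix argument whose size grows with $N$. For Andreev systems, the rounding of the gap has been treated asymptotically for many channels [12].

In this article we evaluate (2) with time reversal symmetry for all $N_1\ge1$ and $N_2\geq0$. The result is (28), and the Andreev density of states is (30). The derivation draws on Zirnbauer's colour–flavour transformation [13], on Novaes' use of matrix integrals of dimension zero [8, 14], and on the deformed Calogero–Moser operators of Sergeev and Veselov [15]. The new ingredient is the summation of the resulting series in closed form. Replicas enter only through polynomial identities, so their limit needs no assumption.

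Section 2 reduces the average to a linear functional on symmetric functions. In section 3 we sum the series and turn the functional into an integral. Andreev billiards are treated in section 4.

## 2. Circular ensemble averages

### 2.1. Scattering matrix

We use the standard circular model of a cavity with ideal leads [16]. Take $U$ from the circular orthogonal ensemble of size $L=N+M$, where $M$ counts the internal modes, and set

$$U=\begin{pmatrix}A&B\\B^{\rm T}&D\end{pmatrix},\qquad S(z)=A+zB(1-zD)^{-1}B^{\rm T}. \tag{3}$$

Here $z=e^{iE}$, with $\hbar$ and the time step equal to 1, so that $\tau_{\rm d}=M/N$. The matrix $S(z)$ is symmetric, unitary for $|z|=1$, and a contraction for $|z|<1$. The RMT average in (1) means the limit $M\to\infty$ at fixed $N_1,N_2,\epsilon$.

Let $\bar r(z)$ be the reflection block built from the complex conjugate $\bar U$. Invariance under $U\to e^{i\phi}U$ lets us take $E=0$ in (1), so we need

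$$\Phi_M(s)=-\frac1N\langle\ln\det(1-sR)\rangle,\qquad R=\bar r(z)r(z),\qquad w=z^2=e^{iN\epsilon/M}. \tag{4}$$

### 2.2. Zonal polynomials

We denote the zonal polynomial of a partition $\kappa$ by $J_\kappa(X)$, normalised by $\sum_\kappa J_\kappa=e^{p_1}$, where $p_k=\mathrm{Tr}\,X^k$. The cell $(i,j)$ has content $j-1-(i-1)/2$, and $(x)_\kappa$ is the product of $x+\text{content}$ over the cells of $\kappa$.

The following facts can be found in [17, 18]. There are constants $d_\kappa>0$ such that $J_\kappa(1_k)=d_\kappa(k/2)_\kappa$, and

$$\det(1-X)^{-x}=\sum_\kappa (x)_\kappa J_\kappa(X),\qquad \prod_{i,j}(1-x_it_j)^{-1/2}=\sum_\kappa\frac{J_\kappa(X)J_\kappa(T)}{d_\kappa}. \tag{5}$$

A product $J_\kappa J_\mu$ involves only $J_\nu$ for which $\nu$ contains $\kappa$ and has no more rows than $\kappa$ and $\mu$ together.

For $m\times m$ matrices, with $c=m/2$ and $X=ZZ^{\rm T}$, the Haar averages over ${\rm O}(m)$ are

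$$\int dO\,dO'\,e^{\mathrm{Tr}\,Z^{\rm T}OYO'}=\sum_\kappa\frac{J_\kappa(X)J_\kappa(YY^{\rm T}/4)}{d_\kappa\,(c)_\kappa^2}, \tag{6}$$

$$\int dO\,\det(1-qZO)^{-N_1}=\sum_\kappa\frac{(a)_\kappa(b)_\kappa}{(c)_\kappa}J_\kappa(q^2X),\qquad a=\frac{N_1}2,\quad b=\frac{N_1+1}2, \tag{7}$$

where $\kappa$ has at most $m$ rows. To obtain (7), expand the determinant in Schur functions. The average of $s_\lambda(ZO)$ is $J_\kappa(X)/J_\kappa(1_m)$ if $\lambda=2\kappa$ and vanishes otherwise, while $s_{2\kappa}(1_{N_1})=d_\kappa(a)_\kappa(b)_\kappa$.

Finally, for symmetric $G_1,G_2$ the circular orthogonal ensemble gives [19]

$$\left\langle e^{\mathrm{Tr}\,UG_1+\mathrm{Tr}\,\bar UG_2}\right\rangle=\sum_\kappa\frac{J_\kappa(G_1G_2)}{\left(\frac{L+1}2\right)_\kappa}, \tag{8}$$

with at most $L$ rows in $\kappa$.

### 2.3. Replicas

In this subsection all expressions are formal power series in $z$ and $q=\sqrt s$. Let $W$ be the symmetric $2L\times2L$ matrix which acts on the two copies of each mode by $q\sigma_x$ in lead 1, by $0$ in lead 2, and by $z1_2$ inside the cavity. A Schur complement gives

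$$\mathcal D=\det\left[1-W\,{\rm diag}(U,\bar U)\right]=\det(1-zD)\det(1-z\bar D)\det(1-sR). \tag{9}$$

The logarithms of the first two factors average to zero by phase invariance. Each Taylor coefficient of $\langle\mathcal D^{-c}\rangle$ is a polynomial in $c$, and the terms linear in $c$ therefore sum to $N\Phi_M$.

For symmetric matrices, Wick's theorem reads

$$\det(1-WV)^{-1/2}=\left.e^{\partial^{\rm T}W\partial/2}\,e^{\phi^{\rm T}V\phi/2}\right|_{\phi=0}.$$

We take $m=2c$ copies, forming $L\times m$ matrices $\phi_1$ for $U$ and $\phi_2$ for $\bar U$. The average is then (8) with $G_i=\phi_i\phi_i^{\rm T}/2$. The nonzero eigenvalues of $G_1G_2$ are those of $YY^{\rm T}/4$, where $Y=\phi_1^{\rm T}\phi_2$.

We accordingly define a linear functional $\mathbb E$ on polynomials in an $m\times m$ matrix $Z$ by

$$\mathbb E\,e^{\mathrm{Tr}\,Z^{\rm T}Y}=\sum_{\kappa\text{ with at most }L\text{ rows}}\frac{J_\kappa(YY^{\rm T}/4)}{\left(\frac{L+1}2\right)_\kappa}.$$

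This makes sense for every $m$. It is invariant under $Z\to OZO'$, and comparison with (6) shows that, for $\nu$ with at most $L$ rows,

$$\mathbb E\,J_\nu(X)=\frac{d_\nu\,(c)_\nu^2}{\left(\frac{L+1}2\right)_\nu}. \tag{10}$$

The exponent $\mathrm{Tr}\,Z^{\rm T}\phi_1^{\rm T}\phi_2$ is a sum over modes, so Wick's theorem can be applied to each mode separately. A mode in lead 1 contributes $\det(1-qZ)^{-1}$ and an internal mode contributes $\det(1-wX)^{-1/2}$. Using the invariance of $\mathbb E$ and (7),

$$\langle\mathcal D^{-c}\rangle=\mathbb E\left[\sum_\kappa\frac{(a)_\kappa(b)_\kappa}{(c)_\kappa}J_\kappa(sX)\,\det(1-wX)^{-M/2}\right]. \tag{11}$$

The first factor involves partitions with at most $N_1$ rows and the second at most $M$ rows, so (10) applies to their product. At any fixed order in $s$ and $w$, and for all large integers $m$, the right side is a fixed rational function of $c$. Hence (11) holds identically in $c$.

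The cells of content zero are $(1,1),(3,2),(5,3),\dots$. We call $\kappa$ a *fat hook* if it contains only the first of these, and write $(0)'_\kappa$ for the product of its nonzero contents.

The terms of (11) carry factors $(c)_\nu^2/(c)_\kappa$ with $\nu\supseteq\kappa$. Apart from the constant term, these are $O(c^2)$ unless both $\kappa$ and $\nu$ are fat hooks. The part linear in $c$ is thus

$$N\Phi_M=\Lambda\!\left[F(sX)\det(1-wX)^{-M/2}\right],\qquad F=\sum_{\text{fat hooks }\kappa}\frac{(a)_\kappa(b)_\kappa}{(0)'_\kappa}J_\kappa. \tag{12}$$

Here $\Lambda=\lim_{c\to0}c^{-2}\,\mathbb E$ is defined by (10) on the span $\mathcal V$ of the $J_\nu$ with between 1 and $L$ rows.

## 3. Transport moments

We evaluate both $F$ and $\Lambda$ through the substitution

$$p_k=x_1^k+x_2^k-2y^k,\qquad\text{so that}\qquad \det(1-X)=\frac{(1-x_1)(1-x_2)}{(1-y)^2}. \tag{13}$$

### 3.1. The kernel

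Under (13), the left side of the Cauchy identity in (5) becomes

$$\sum_\mu\frac{J_\mu(x_1,x_2)J_\mu(T)}{d_\mu}\sum_j(-y)^je_j(T),$$

where $\mu$ has at most two rows and $e_j$ is an elementary symmetric function. The Pieri rule in $k$ variables [17] is

$$e_j\frac{J_\mu}{J_\mu(1_k)}=\sum_{|I|=j}\ \prod_{i\in I,\ i'\notin I}\frac{u_i-u_{i'}+\frac12}{u_i-u_{i'}}\ \frac{J_\kappa}{J_\kappa(1_k)},\qquad u_i=\mu_i-\frac{i-1}2,$$

where $\kappa$ is obtained by adding a cell to each row in $I$. The product vanishes if $\kappa$ is not a partition. The coefficient of $J_\mu(x_1,x_2)(-y)^j$ in $J_\kappa$ is therefore this product times $(k/2)_\mu/(k/2)_\kappa$. In particular, the degree of $J_\kappa$ in $y$ is at most its number of rows.

For given $\mu$ and $j$ there are only four possibilities. We add cells to a subset $I$ of the first two rows, and put the remaining $l=j-|I|$ cells in rows $3,\dots,l+2$. Taking $k=l+2$ and $h=j/2$, the coefficient $\pi_I$ of $J_\mu(x_1,x_2)(-2y)^j/j!$ in $J_\kappa$ is

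$$\begin{gathered}
\pi_{12}=\frac{h(h-\frac12)}{(u_1+h)(u_2+h)},\qquad 
\pi_\emptyset=\frac{(u_1+\frac12)(u_2+\frac12)}{(u_1+h+\frac12)(u_2+h+\frac12)},\\
\pi_2=\frac{h(u_1+\frac12)(u_1-u_2-\frac12)}{(u_1-u_2)(u_1+h)(u_2+h+\frac12)},
\end{gathered} \tag{14}$$

and $\pi_1$ is $\pi_2$ with $u_1\leftrightarrow u_2$. For each $j$, common factors are cancelled before the values of $u_i$ are inserted.

Next set $g(t)=(a+t)(b+t)$. Since $(c)_\mu(c+u_1)(c+u_2)=c(c-\frac12)(c+1)_\mu$, the weight of $\kappa$ in (12) is

$$-2\,\frac{(a)_\mu(b)_\mu}{(1)_\mu}\prod_{i\in I}g(u_i)\prod_{i\in\{1,2\}\setminus I}u_i\ \prod_{k=0}^{l-1}\frac{g(-1-k/2)}{-1-k/2}.$$

We treat $N_1$ as an indeterminate for the moment and put $\Delta=g(0)g(-\frac12)=N_1^2(N_1^2-1)/16$. Extracting the factors common to the four terms gives

$$F=-2\sum_{\mu,j}\frac{(a)_\mu(b)_\mu}{(1)_\mu}J_\mu(x_1,x_2)\,f_j\,y^j\,\frac\Pi\Delta,\qquad f_j=\frac1{j+1}\binom{N_1}j\binom{N_1+1}j, \tag{15}$$

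with

$$\begin{aligned}\Pi={}&\pi_{12}\,h(h+\tfrac12)g(u_1)g(u_2)+\pi_\emptyset\,u_1u_2\,g(-h)g(-h-\tfrac12)\\&-(h+\tfrac12)g(-h)\left[\pi_1g(u_1)u_2+\pi_2g(u_2)u_1\right].\end{aligned} \tag{16}$$

All the poles in $u_1$ and $u_2$ cancel in this sum. As shown in the appendix,

$$\frac\Pi\Delta=\frac{j(j+1)}4-|\mu|\,\frac{j+1}2\left[1-\frac{(2N_1+1)j}{N_1(N_1+1)}\right]+\left(\mu_1+\tfrac12\right)\mu_2\left[1-\frac{2(2N_1+1)j(N_1-j)}{N_1(N_1^2-1)}\right]. \tag{17}$$

The sum over $\mu$ can now be performed using (7) with $m=2$. Let $Z={\rm diag}(\sqrt{x_1},\sqrt{x_2})$ and

$$\tau=\mathrm{Tr}\,ZO,\qquad \omega=\det ZO,\qquad H=\det(1-ZO)=1-\tau+\omega.$$

The factor $|\mu|$ is produced by half the Euler operator in $Z$. By Capelli's identity, $(\mu_1+\frac12)\mu_2$ is produced by $\frac14\det Z\det(\partial/\partial Z)$, whose action on a power of $H$ is given by Cayley's identity. The insertions $1$, $|\mu|$ and $(\mu_1+\frac12)\mu_2$ thus lead to the ${\rm O}(2)$ averages of $H^{-N_1-1}$ times

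$$H,\qquad \tfrac12N_1(\tau-2\omega),\qquad\tfrac14N_1(N_1-1)\,\omega,$$

respectively. Collecting the coefficients of $1$, $\tau$ and $\omega$, we have

$$F=\frac12\int\frac{dO}{H^{N_1+1}}\sum_jf_jy^j\left[-j(j+1)+\tau\,\frac{N_1(j+1)(N_1+1-j)}{N_1+1}-\omega(N_1-j)(N_1+1-j)\right].$$

The three sums over $j$ are standard expansions of the Legendre polynomial $P=P_{N_1}$ and its derivative. With $v_0=(1+y)/(1-y)$,

$$F=\int\frac{dO}{H^{N_1+1}}\left[\frac{N_1}2\tau(1-y)^{N_1}P(v_0)-(y+\omega)(1-y)^{N_1-1}P'(v_0)\right]. \tag{18}$$

On the two components of ${\rm O}(2)$ we have $\omega=\pm\sqrt{x_1x_2}$ and $\tau=(\sqrt{x_1}\pm\sqrt{x_2})\cos\varphi$. Define

$$\Omega=\sqrt{(1-x_1)(1-x_2)},\qquad v_{1,2}=\frac{1\pm\sqrt{x_1x_2}}\Omega.$$

By Laplace's integral, the averages over $\varphi$ of $H^{-N_1-1}$ and $\tau H^{-N_1-1}$ are $\Omega^{-N_1-1}P(v_i)$ and $\Omega^{-N_1}(v_i^2-1)P'(v_i)/N_1$. On the first component $2(y+\omega)/[\Omega(1-y)]=v_0v_1-v_2$, and likewise on the second. Hence

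$$F=\frac14\left(\frac{1-y}\Omega\right)^{N_1}\Big[(v_1^2-1)P'(v_1)P(v_0)+(v_2-v_0v_1)P(v_1)P'(v_0)+(v_1\leftrightarrow v_2)\Big]. \tag{19}$$

This is $\Omega^{-2N_1-1}$ times a polynomial in $x_1,x_2,y$, of degree $N_1$ in $y$, and it vanishes at the origin. Similar combinations of Legendre functions occur as eigenfunctions of the orthogonal $\sigma$ model [20].

### 3.2. The radial integral

We now show that for every $f\in\mathcal V$,

$$\Lambda[f]=\frac12\int_0^1\!dx_1\int_0^1\!dx_2\int_{-\infty}^0\!dy\ \rho f,\qquad \rho=\rho_0\,\frac{[(1-x_1)(1-x_2)]^{L/2}}{(1-y)^L}, \tag{20}$$

where

$$\rho_0=\frac{|y|\,|x_1-x_2|}{\sqrt{x_1x_2}\,(x_1-y)^2(x_2-y)^2}.$$

The integral converges. Indeed $\rho_0$ is locally integrable away from the origin and homogeneous of degree $-3$, while $f$ vanishes at the origin and has degree at most $L$ in $y$.

Consider any set of variables $x_i$ with weights $\theta_i\in\{1,-2\}$. Put $p_k=\sum_i\theta_ix_i^k$, $p_0=2c$, and

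$$\rho=\prod_{i<j}|x_i-x_j|^{\theta_i\theta_j}\prod_i|x_i|^{-\theta_i/2}(1-x_i)^{\theta_i(L/2-2c)},\qquad \mathcal L=\sum_i\frac1{\theta_i\rho}\,\partial_i\,\rho\,x_i(1-x_i)\,\partial_i.$$

The weights $(1,1,-2)$ give $c=0$ and the $\rho$ of (20). Both allowed weights satisfy $1-\theta^2/2=\theta/2$, so symmetrising the pair terms yields

$$\begin{gathered}\mathcal L=\sum_{j,k\geq1}jk\,(p_{j+k-1}-p_{j+k})\frac{\partial^2}{\partial p_j\partial p_k}+\sum_{k\geq1}(\mathcal Lp_k)\frac\partial{\partial p_k},\\ \mathcal Lp_k=\frac k2\left[\sum_{i=0}^{k-1}p_ip_{k-1-i}-\sum_{i=0}^kp_ip_{k-i}+(k-1)p_{k-1}-(k+L-4c)p_k\right].\end{gathered} \tag{21}$$

The operator therefore depends on the weights only through $c$.

First take $m=2c$ variables of weight 1, with $L>2m$. Then $\rho$ is a Jacobi weight on $[0,1]^m$, and the normalised average of $J_\nu$ is exactly (10) by the Kadell–Kaneko integral [21]. Integration by parts gives $\mathbb E\,\mathcal Lf=0$. This identity is rational in $c$ and $L$, so it extends to all $c$ and to our value of $L$.

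By (21), the only constant term in $\mathcal Lf$ is $2c^2f^{(1)}$, where $f^{(1)}$ is the coefficient of $p_1$ in $f$. Dividing by $c^2$ and writing $\mathcal L_0$ for the operator at $c=0$, we find

$$\Lambda[\mathcal L_0f]=-2f^{(1)}. \tag{22}$$

This relation determines $\Lambda$. The operator $\mathcal L$ sends $J_\nu$ to

$$-\sum_i\nu_i\left(\nu_i+\frac{L+1}2-i\right)J_\nu$$

plus terms in which one cell is removed from $\nu$ [18, 21]. For a non-empty partition with at most $L$ rows the displayed sum is positive, because the $\nu_i$ are non-increasing. So $\mathcal L_0$ is invertible on $\mathcal V$, and it suffices to check (22) for the integral in (20).

We remove the region $p_1<\delta$ and integrate by parts. There is no flux through the faces $x_i=0$, $x_i=1$, $y=0$ or $x_1=x_2$, nor at $y=-\infty$. The flux through a tube of radius $\delta'$ around an edge $x_i=y=0$ is $O(\sqrt{\delta'})$. This leaves only the surface $p_1=\delta$, and as $\delta\to0$,

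$$\int\rho\,\mathcal L_0f=-f^{(1)}\int\rho_0\,\delta(p_1-1),$$

where the last integral runs over $x_1,x_2>0>y$.

To evaluate it, use $x_1+x_2$ and $v=\sqrt{x_1x_2}$ as variables, and then put $|y|=(1-\sin\vartheta)/2$:

$$\int_0^{1/2}d|y|\int_0^{1/2-|y|}\frac{4|y|\,dv}{[v^2+|y|(1-|y|)]^2}=4\int_0^{\pi/2}\frac{\vartheta+\sin\vartheta\cos\vartheta}{1+\sin\vartheta}\,d\vartheta=4.$$

The integral in (20) thus satisfies (22), which proves (20).

### 3.3. The generating function

We change variables to $x_i=\lambda_i/(1+\lambda_i)$ and $y=-\lambda_0/(1-\lambda_0)$, with $\lambda_1,\lambda_2>0$ and $0<\lambda_0<1$. Then $\rho\,dx_1dx_2dy=\mathcal T^L\,d\sigma$, where

$$d\sigma=\frac{\lambda_0(1-\lambda_0)|\lambda_1-\lambda_2|\,d\lambda_0\,d\lambda_1\,d\lambda_2}{\sqrt{\lambda_1(1+\lambda_1)\lambda_2(1+\lambda_2)}\,(\lambda_0+\lambda_1)^2(\lambda_0+\lambda_2)^2},\qquad \mathcal T=\frac{1-\lambda_0}{\sqrt{(1+\lambda_1)(1+\lambda_2)}} \tag{23}$$

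are the measure and the channel factor of [6]. Combining (12) and (20), we obtain for every finite $M$

$$\Phi_M=\frac1{2N}\int d\sigma\ \mathcal T^NF(sx_1,sx_2,sy)\left[\frac{1-(1-w)\lambda_0}{\sqrt{(1+(1-w)\lambda_1)(1+(1-w)\lambda_2)}}\right]^M. \tag{24}$$

So far this is an identity between Taylor coefficients. To make it an identity between functions, set $t=\lambda_1+\lambda_2+2\lambda_0$. From (19),

$$|\mathcal T^NF(sx_1,sx_2,sy)|\le{\rm const}\cdot\min(t,1)\,[(1+\lambda_1)(1+\lambda_2)]^{-N/2}, \tag{25}$$

uniformly for $s$ in compact subsets of $\mathbb C\setminus[1,\infty)$. This bound is integrable against $d\sigma$, even after multiplication by $t$. The square bracket in (24) has modulus at most 1 for $|w|\leq1$.

Both sides of (24) are therefore analytic for $|s|,|w|<1$. They extend continuously to $|w|=1$ by dominated convergence, using $\|R\|\le1$ on the left. Dominated convergence also allows the limit $M\to\infty$, in which $M(1-w)\to-iN\epsilon$. For ${\rm Im}\,\epsilon\ge0$ this gives

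$$\Phi(s)=\frac1{2N}\int d\sigma\ e^{iN\epsilon t/2}\,\mathcal T^NF(sx_1,sx_2,sy). \tag{26}$$

The result is most compact in Efetov's variables [22], defined by $\eta_0=1-2\lambda_0$ and $1+2\lambda_{1,2}=\eta_1\eta_2\pm\sqrt{(\eta_1^2-1)(\eta_2^2-1)}$. In these, $t=\eta_1\eta_2-\eta_0$, $\mathcal T=(1+\eta_0)/(\eta_1+\eta_2)$, and $\int d\sigma$ becomes $4\int d\eta$ with

$$\int d\eta=\int_{-1}^1\!d\eta_0\int_1^\infty\!d\eta_1\int_1^\infty\!d\eta_2\ \frac{1-\eta_0^2}{(\eta_0^2+\eta_1^2+\eta_2^2-2\eta_0\eta_1\eta_2-1)^2}. \tag{27}$$

The two halves of (19) are exchanged by $\eta_1\leftrightarrow\eta_2$ and contribute equally. We arrive at our main result: for all $N_1\ge1$, $N_2\ge0$ and ${\rm Im}\,\epsilon\geq0$,

$$\boxed{\ \sum_{n=1}^\infty\frac{s^n}nC(\epsilon,n)=\frac1N\int d\eta\ e^{iN\epsilon(\eta_1\eta_2-\eta_0)/2}\left(\frac{1+\eta_0}{\eta_1+\eta_2}\right)^{N_2}K\ } \tag{28}$$

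where

$$K=\left(\frac{\eta_0+\chi}\varrho\right)^{N_1}\Big[(v_1^2-1)P_{N_1}'(v_1)P_{N_1}(v_0)+(v_2-v_0v_1)P_{N_1}(v_1)P_{N_1}'(v_0)\Big] \tag{29}$$

and

$$\chi=\frac{1+s}{1-s},\qquad \varrho^2=\eta_1^2+\eta_2^2+2\chi\eta_1\eta_2+\chi^2-1,$$

$$v_0=\frac{1+\chi\eta_0}{\eta_0+\chi},\qquad v_1=\frac{\eta_2+\chi\eta_1}\varrho,\qquad v_2=\frac{\eta_1+\chi\eta_2}\varrho.$$

For $-1<s<1$ we take $\varrho>0$. The apparent pole at $\eta_0=-\chi$ is removable, and the integral continues analytically to $s\notin[1,\infty)$.

Since $F=\frac14N_1(N_1+1)p_1+\dots$, the term linear in $s$ is the integral of [6], summed over the channels of lead 1. For imaginary $\epsilon$, the function $s\,\partial\Phi/\partial s$ gives the Stieltjes transform of the density of reflection eigenvalues with absorption. This is the orthogonal counterpart of [7] for ideal leads.

## 4. Density of states of Andreev billiards

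### 4.1. Arbitrary channel number

We set $N_2=0$ and replace the lead by a superconductor, working at energies well below its bulk gap. The levels are the solutions of $\det(1+R)=0$ [2, 23].

The eigenphases of the unitary matrix $R$ start from zero at $\epsilon=0$ and do not decrease, since the time delay matrix is non-negative. If $\Theta$ is their sum, the number of levels below $\epsilon$ is

$$\frac\Theta{2\pi}-\frac1\pi\,{\rm Im}\ln\det(1+R).$$

The function $\det S(z)$ is a Blaschke product of degree $M$, so phase invariance gives $\langle\Theta\rangle=N\epsilon$. Also $|{\rm Im}\ln\det(1-sR)|\le N\pi/2$, which lets us take $s\to-1$ inside the average. Normalising by the mean density $N/2\pi$, we recover the expression used in [1],

$$d(\epsilon)=1+2\,\frac{\partial}{\partial\epsilon}\,{\rm Im}\,\Phi(-1).$$

The bound (25) permits differentiation under the integral. With $\chi=0$, so that $\varrho=\sqrt{\eta_1^2+\eta_2^2-1}$, we obtain

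$$\boxed{\ d(\epsilon)=1+{\rm Re}\int d\eta\ (\eta_1\eta_2-\eta_0)\,e^{iN\epsilon(\eta_1\eta_2-\eta_0)/2}\,K\ } \tag{30}$$

with

$$K=\left(\frac{\eta_0}\varrho\right)^N\left[\frac{1-\eta_1^2}{\varrho^2}P_N'\!\left(\frac{\eta_2}\varrho\right)P_N\!\left(\frac1{\eta_0}\right)+\frac{\eta_0\eta_1-\eta_2}{\eta_0\varrho}P_N\!\left(\frac{\eta_2}\varrho\right)P_N'\!\left(\frac1{\eta_0}\right)\right].$$

For a single channel, for example, $K=(\eta_0\eta_1\eta_2-\varrho^2)/\varrho^3$.

### 4.2. The gap

In the variables (23), the density of states is

$$d(\epsilon)=1+\frac12\,{\rm Re}\int d\sigma\ t\,e^{iN\epsilon t/2}\,\mathcal T^NF(-x_1,-x_2,-y).$$

Apart from the homogeneous factor $|\lambda_1-\lambda_2|/\sqrt{\lambda_1\lambda_2}$, the integrand is singular only at $\lambda_i=-1,-\frac12,-\lambda_0$ for $i=1,2$.

For $\epsilon>0$ we may thus rotate $\lambda_1$ and $\lambda_2$ together onto the positive imaginary axis. We then deform the $\lambda_0$ interval into two vertical rays starting at 0 and 1. All variables stay in the first quadrant, where $|\lambda_0+\lambda_i|\ge(|\lambda_0|+|\lambda_i|)/\sqrt2$, so the singularity at the origin remains integrable. This gives

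$$d(\epsilon)=1+{\rm Re}\left[I_0(\epsilon)+e^{iN\epsilon}I_1(\epsilon)\right], \tag{31}$$

where $I_0$ and $I_1$ are Laplace integrals with the weight $e^{-N\epsilon\,{\rm Im}\,t/2}$ and amplitudes of at most polynomial growth. They are analytic for ${\rm Re}\,\epsilon>0$ and vanish as $\epsilon\to\infty$.

It follows that $d$ is real analytic on $\epsilon>0$ and tends to 1, so it cannot vanish on any interval. As $d\geq0$, every interval of positive energies contains a positive mean number of levels. **There is no hard gap for any finite $N$.** Moreover $d$ is analytic at the leading order edge $\epsilon=2[(\sqrt5-1)/2]^{5/2}$, so the singular peaks found there in [1] belong to the expansion and not to the density itself.

### 4.3. Comparison with the expansion in inverse channel number

Watson's lemma applies to both terms of (31). For $I_0$ we need the homogeneous moments obtained from (10) and (20) by rescaling as $L\to\infty$:

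$$\frac12\int\rho_0\,e^{-p_1/2}\,\{p_1,\ p_1^2,\ p_2,\ p_1^3,\ p_1p_2,\ p_3\}=\{4,\ 8,\ 4,\ 32,\ 16,\ 16\}.$$

We insert the terms of (12) up to degree three and write $\gamma=-iN\epsilon$. Up to $O(\gamma^{-4})$, the ray from $\lambda_0=0$ contributes

$$\begin{aligned}C(\epsilon,1)&:\quad(N+1)\left[\gamma^{-1}-(N+2)\gamma^{-2}+(N^2+5N+8)\gamma^{-3}\right],\\ C(\epsilon,2)&:\quad(N+1)\left[2(N+1)\gamma^{-2}-(6N^2+18N+16)\gamma^{-3}\right],\\ C(\epsilon,3)&:\quad(N+1)(5N^2+11N+8)\gamma^{-3}.\end{aligned}$$

The higher moments start at order $\gamma^{-4}$, and even powers of $\gamma$ are real and drop out of $d$.

For $I_1$ we need the corner $\lambda_0=1$, $\lambda_1=\lambda_2=0$. There $t=2$ and $\mathcal T^NF=-N(N+1)/2$, while the density of $d\sigma$ behaves as $(1-\lambda_0)|\lambda_1-\lambda_2|/\sqrt{\lambda_1\lambda_2}$. This gives $I_1=-4(N+1)/(N^3\epsilon^4)+O(\epsilon^{-5})$. At fixed $N$ we thus have

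$$d(\epsilon)=1+\frac{2(N+1)}{N\epsilon^2}-\frac{2(N+1)\left(17N^2+53N+56+2\cos N\epsilon\right)}{N^3\epsilon^4}+O(\epsilon^{-5}). \tag{32}$$

Sorted by powers of $1/N$, the smooth part is

$$\left(1+\frac2{\epsilon^2}-\frac{34}{\epsilon^4}\right)+\frac1N\left(\frac2{\epsilon^2}-\frac{140}{\epsilon^4}\right)-\frac{218}{N^2\epsilon^4}-\frac{112}{N^3\epsilon^4}.$$

The first three groups coincide with the large $\epsilon$ expansions of the functions $d_0$, $d_1$ and $d_2$ of [1], which provides an independent check of (30). The cosine in (32) oscillates with the mean spacing of the Andreev levels and cannot appear at any order in $1/N$.

## 5. Conclusions and discussion

We have replaced the expansion in inverse channel number of the energy dependent moments by an exact formula for systems with time reversal symmetry. All moments and all channel numbers are covered by the integral (28), whose dimension stays equal to three. The simplification comes from the fact that only fat hooks survive the replica limit, and that their sum collapses to the kernel (19).

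For Andreev billiards this supplies the result at arbitrary channel number requested in [1]. The hard gap of the $1/N$ expansion is absent at every finite $N$, and (30) determines the density on both sides of its edge. We have not extracted the large $N$ asymptotics of (30) inside the gap or at the edge, where one expects to meet the tails predicted in [12]. Tunnel barriers in the first lead and a finite Ehrenfest time also lie outside the present treatment.

## Appendix. Summation of the four terms

We regard (16) as a rational function of $u_1$, $u_2$, $h$ and $a$, with $b=a+\frac12$. It is symmetric in $u_1,u_2$ and is $O(u_1)$ as $u_1\to\infty$. There are three possible poles in $u_1$.

- At $u_1=u_2$ the pole cancels by symmetry.
- At $u_1=-h$ the residues of $\pi_{12}$ and $\pi_2$ are $\pm h(h-\frac12)/(u_2+h)$. Both are multiplied by $h(h+\frac12)g(-h)g(u_2)$.
- At $u_1=-h-\frac12$ the residues of $\pi_1$ and $\pi_\emptyset$ are $\pm h(u_2+\frac12)/(u_2+h+\frac12)$. Both are multiplied by $-(h+\frac12)u_2\,g(-h)g(-h-\frac12)$.

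Hence $\Pi$ is a linear combination of $1$, $u_1+u_2$ and $u_1u_2$, and for generic $a$ it is fixed by its values at the following three points. At each of them only one term of (16) survives:

$$\Pi(0,-\tfrac12)=\Delta\,h(h+\tfrac12),\qquad \Pi(-a,-\tfrac12)=a^3(a-\tfrac12)(b-h)(h+\tfrac12),\qquad \Pi(-a,-b)=\Delta\,g(-h).$$

With $\Delta=a^2b(a-\frac12)$, the same three values are taken by

$$\Delta\,h(h+\tfrac12)+(u_1+u_2+\tfrac12)(h+\tfrac12)\left[a(a-\tfrac12)(a+b)h-\Delta\right]+(u_1+\tfrac12)(u_2+\tfrac12)\left[\Delta+2a(a+b)h(h-a)\right].$$

Substituting $u_1=\mu_1$, $u_2=\mu_2-\frac12$, $h=j/2$ and $a=N_1/2$ gives (17). The Taylor coefficients of (12) and (18) are polynomials in $N_1$, so the final formula also holds for $N_1=1$, where $\Delta=0$.

## References

[1] G Berkolaiko and J Kuipers, Transport moments beyond the leading order, *New J. Phys.* **13** (2011) 063020.

[2] J A Melsen, P W Brouwer, K M Frahm and C W J Beenakker, *Europhys. Lett.* **35** (1996) 7.

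[3] J Kuipers, D Waltner, C Petitjean, G Berkolaiko and K Richter, *Phys. Rev. Lett.* **104** (2010) 027001.

[4] G Berkolaiko and J Kuipers, *J. Math. Phys.* **54** (2013) 112103 and 123505.

[5] F Mezzadri and N J Simm, *J. Math. Phys.* **52** (2011) 103511; **53** (2012) 053504.

[6] J J M Verbaarschot, H A Weidenmüller and M R Zirnbauer, *Phys. Rep.* **129** (1985) 367.

[7] D V Savin and H-J Sommers, *Phys. Rev. E* **68** (2003) 036211.

[8] M Novaes, Semiclassical approach to $S$ matrix energy correlations and time delay in chaotic systems, arXiv:2202.08609.

[9] D V Savin, H-J Sommers and Y V Fyodorov, *JETP Lett.* **82** (2005) 544.

[10] D V Savin and H-J Sommers, *Phys. Rev. E* **69** (2004) 035201.

[11] A Jarosz, P Vidal and E Kanzieper, arXiv:1412.7970; A Grabsch, arXiv:1909.01002.

[12] M G Vavilov, P W Brouwer, V Ambegaokar and C W J Beenakker, *Phys. Rev. Lett.* **86** (2001) 874; P M Ostrovsky, M A Skvortsov and M V Feigel'man, *Phys. Rev. Lett.* **87** (2001) 027002.

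[13] M R Zirnbauer, *J. Phys. A* **29** (1996) 7113.

[14] M Novaes, *Ann. Phys.* **361** (2015) 51.

[15] A N Sergeev and A P Veselov, *Adv. Math.* **192** (2005) 341; arXiv:0807.3858.

[16] Y V Fyodorov and H-J Sommers, *JETP Lett.* **72** (2000) 422; Ph Jacquod, H Schomerus and C W J Beenakker, *Phys. Rev. Lett.* **90** (2003) 207004.

[17] I G Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd edn (Oxford, 1995), chapters VI and VII.

[18] R J Muirhead, *Aspects of Multivariate Statistical Theory* (Wiley, 1982), chapter 7.

[19] J Faraut and A Korányi, *J. Funct. Anal.* **88** (1990) 64.

[20] E Khalaf and P M Ostrovsky, *Phys. Rev. B* **96** (2017) 201105.

[21] J Kaneko, *SIAM J. Math. Anal.* **24** (1993) 1086; K W J Kadell, *Adv. Math.* **130** (1997) 33.

[22] K B Efetov, *Adv. Phys.* **32** (1983) 53.

[23] C W J Beenakker, Andreev billiards, arXiv:cond-mat/0406018.
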